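# An exact sum rule for the expansion of a gas with collisions and mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact relation between the radii of a gas released from a harmonic trap and the entropy that it produces. The relation holds for the nonlinear Boltzmann–Vlasov equation at every collision rate and uses no ansatz. Without mean field, it shows that collisions of any strength invert the aspect ratio. With a repulsive mean field, inversion follows for any interaction strength in sufficiently anisotropic traps, and for weak mean field in all anisotropic traps. For hard spheres we obtain a lower bound on the inversion across the whole crossover. The bound is exact to first order in the cross section and has an elementary hydrodynamic limit.

---

A cloud of interacting atoms released from an elongated trap ends up wider along the directions in which it was more tightly confined. This inversion of the aspect ratio, or elliptic flow, is observed well above the condensation temperature [1]. It has been followed as a function of the number of collisions per atom and compared with the same effect in nuclear collisions [2]. Many experiments lie between the ballistic regime and the hydrodynamic regime [3], the two cases in which the motion is known exactly.

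Pedri, Guéry-Odelin and Stringari [4] described the intermediate regime by combining the relaxation time approximation with a scaling ansatz that extends the one of Ref. [5]. Later work has used other relaxation times [6], anisotropic fluid dynamics [7] and test-particle simulations [8]. Controlled results are available to first order in the interaction [9,10] and at short times [11]. To our knowledge, even the sign of the final anisotropy has not been derived from the Boltzmann equation at a general collision rate.

Here we obtain an identity for the scaling factors that requires neither the ansatz nor a relaxation time. We use it to prove inversion, first without and then with mean field, and to bound the size of the effect for the full hard-sphere collision integral. The tools are standard in kinetic theory: moments of $\mathbf r-t\mathbf v$ combined with the H theorem [12], time-dependent rescalings [13], and relative entropy [14]. The new step is to take as reference the anisotropic ballistic cloud, which does not solve the collisional equation. The entropy balance then becomes a differential equation for the radii that can be integrated.

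We set $m=k_B=1$, normalize $f$ to one, and work in $d=2$ or $3$ dimensions. The kinetic equation is

$$
\partial_t f+\mathbf v\cdot\partial_{\mathbf r}f-\partial_{\mathbf r}(U_{\rm h}+2Gn)\cdot\partial_{\mathbf v}f=I[f],\tag{1}
$$

where $n=\int f\,d^dv$. The constant $G\ge0$ is proportional to the atom number $N$ and to the scattering length. The potential $U_{\rm h}=\frac12\sum_i\omega_i^2r_i^2$ is removed at $t=0$.

The entropy per atom is $s=-\int\varphi(f)$, with $\varphi=f\ln f$ for a classical gas and the usual strictly convex functions for Bose or Fermi statistics. The initial state $f_0$ is the equilibrium at temperature $T$:

$$
T\varphi'(f_0)=\mu-\tfrac12v^2-U_{\rm h}-2Gn_0 .\tag{2}
$$

We require only that $I$ conserve particle number, momentum and energy locally, and that the entropy production $D[f]=\dot s$ be nonnegative. When we say that collisions are present, we also mean that $I[f]$ vanishes only at local equilibrium. As usual, the solution is assumed to be smooth and to decay fast enough for the moment and entropy balances to hold. Its existence is not addressed here.

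The virial theorem makes $\omega_i^2\langle r_i^2\rangle_0$ independent of $i$, and we take this quantity as the unit of energy. Let $W=G\int n^2$ be the mean field energy and $\xi=W(0)$. Then $\langle v_i^2\rangle_0=1-\xi$, which equals $T$ for a classical gas, and $\xi$ is the parameter of Ref. [4]. The approximate equations of that work for the expansion read

$$
\ddot b_i=\frac{\omega_i^2}{b_i}\Big[(1-\xi)\theta_i+\frac{\xi}{\prod_jb_j}\Big],\qquad
\dot\theta_i+2\frac{\dot b_i}{b_i}\theta_i=-\frac{\theta_i-\bar\theta}{\tau},\tag{3}
$$

with dilation factors $b_i$, directional temperatures $\theta_i$ of mean $\bar\theta$, and relaxation time $\tau$.

We instead define the scaling factors from the exact solution:

$$
b_i^2=\omega_i^2\langle r_i^2\rangle=1+\omega_i^2t^2V_i(t).\tag{4}
$$

At long times $V_i$ is the mean square velocity along axis $i$. Free flight gives $V_i=1$, that is, $b_i=\beta_i\equiv(1+\omega_i^2t^2)^{1/2}$. We measure the elliptic flow by

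$$
\mathcal E(t)=\sum_i\omega_i^2\,(V_i-\bar V),\qquad \bar V=\frac1d\sum_iV_i .\tag{5}
$$

For a cylindrically symmetric cloud in three dimensions, $\mathcal E=\frac23(\omega_\perp^2-\omega_z^2)(V_\perp-V_z)$, and the rms aspect ratio $A=R_\perp/R_z$ has the limit

$$
A_\infty^2=\frac{1+y/2}{1-y},\qquad y=\frac{\mathcal E_\infty}{\bar V_\infty(\omega_\perp^2-\omega_z^2)} .\tag{6}
$$

Inversion is therefore equivalent to $\mathcal E_\infty>0$. We adopt this as its definition in triaxial traps.

Our reference state is the equilibrium stretched by the ballistic factors,

$$
f_\beta(t,r_i,v_i)=f_0\big(r_i/\beta_i,\ \beta_iv_i-\dot\beta_ir_i\big),\tag{7}
$$

with density $n_\beta$. The distance of $f$ from it is measured by the relative entropy

$$
H[f|f_\beta]=\int\big[\varphi(f)-\varphi(f_\beta)-\varphi'(f_\beta)(f-f_\beta)\big]\ge0 .\tag{8}
$$

Write $\Omega^2=\sum_i\omega_i^2$, $\Pi=\prod_i\beta_i$ and $\chi=2\Pi/(2+\Omega^2t^2)$, and let $\Delta s(t)$ be the entropy produced since the release. Our central result, derived in Appendix A, is the sum rule

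$$
\eta(t)\equiv\frac1{t^2}\sum_i(b_i^2-\beta_i^2)=4\int_0^t\Big(1-\frac ut\Big)\Big[F(u)+\xi\big(1-\chi(u)\big)\Big]\frac{du}{u^3},\tag{9}
$$

where

$$
F=T\,\Delta s+T\,H[f|f_\beta]+\frac{G\Pi}{\chi}\int(n-\chi n_\beta)^2\,d^dr .\tag{10}
$$

The unknown distribution enters the right-hand side only through $F$, and each of the three terms of $F$ is nonnegative.

Consider first a gas without mean field, or a two-dimensional gas with any $\xi$. In both cases $\bar V=1$ (Appendix A), so $\mathcal E=\eta$. Moreover $\xi(1-\chi)\ge0$, because $\chi=2\beta_1\beta_2/(\beta_1^2+\beta_2^2)$ for $d=2$. Hence

$$
\dot{\mathcal E}(t)=\frac4{t^2}\int_0^t\big[F+\xi(1-\chi)\big]\frac{du}{u^2}\ \ge0 .\tag{11}
$$

The inequality is strict for $t>0$ if the trap is anisotropic and collisions are present. For $d=2$ and $\xi>0$ this follows from $\chi<1$. For $\xi=0$, equality would force $f=f_\beta$ on $(0,t)$. Since $f_\beta$ then solves the free transport equation, we would have $I[f_\beta]=0$. This is impossible, because the local velocity distribution of $f_\beta$ is anisotropic.

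For a cigar with $\xi=0$, it follows that $V_\perp$ increases from 1 while $V_z=3-2V_\perp$ decreases. The ratio $A^2=(\omega_\perp^{-2}+t^2V_\perp)/(\omega_z^{-2}+t^2V_z)$ also increases with $t$ at fixed $V_\perp\ge V_z$. *The aspect ratio therefore grows strictly, stays above the ballistic curve, and crosses unity at a finite time.* This behavior was found in Ref. [4] by integrating Eqs. (3). It is now established for every collision law and collision rate.

The same conclusion applies to shape oscillations of any amplitude. Take $\xi=0$ and suppose that the trap is made isotropic at $t=0$, with frequency $\omega_0$, instead of being removed. The transformation [15]

$$
t'=\frac{\tan\omega_0t}{\omega_0},\qquad \mathbf r'=\frac{\mathbf r}{\cos\omega_0t},\qquad \mathbf v'=\mathbf v\cos\omega_0t+\omega_0\mathbf r\sin\omega_0t
$$

has unit Jacobian in phase space and maps the first quarter period onto a complete free expansion. It preserves the aspect ratio, the local conservation laws and the H theorem, so Eq. (11) holds in the primed variables. A cylindrically symmetric cloud with collisions thus passes through $A=1$ strictly before $t=\pi/2\omega_0$, the time at which a collisionless cloud becomes round.

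We next include the mean field in three dimensions. Now $\bar V_\infty=1-\xi/3$, and Eq. (9) becomes

$$
\mathcal E_\infty=4\int_0^\infty F\,\frac{dt}{t^3}+\xi C,\qquad C=\frac{\Omega^2}3+4\int_0^\infty(1-\chi)\frac{dt}{t^3}.\tag{12}
$$

The constant $C$ depends only on the trap. Let $\omega_3$ be the lowest frequency and $\lambda^2=2\omega_3^2/(\omega_1^2+\omega_2^2)$, so that $\lambda=\omega_z/\omega_\perp$ for a cigar. Appendix B gives

$$
C\ge\frac{\omega_1^2+\omega_2^2}{3}\Big[1-\lambda^2\Big(1+3\ln\frac2\lambda\Big)\Big].\tag{13}
$$

The bracket decreases with $\lambda$ and is still positive at $\lambda=0.4$. *For $\lambda\le0.4$, inversion occurs at every repulsive mean field strength and every collision rate.* This condition also covers pancakes with $\omega_z/\omega_\perp\ge3.4$. For the cigar with $\lambda=0.1$ studied in Ref. [4], the final velocities obey $V_\perp-V_z\ge0.9\,\xi$.

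For a classical gas, Appendix B provides a second bound that is useful at any anisotropy:

$$
\mathcal E_\infty\ge2\xi\sum_i\omega_i^2\Big(\nu_i-\frac13\Big)-\frac{16\,\xi^2}{1-\xi}\int_0^\infty\Big(\frac1\chi-1\Big)^2\frac{dt}{t^3},\qquad \nu_i=\int_0^\infty\frac{\omega_i^2t\,dt}{\beta_i^2\,\Pi}.\tag{14}
$$

The $\nu_i$ add up to one and are ordered like the $\omega_i$, so the first term is positive in every anisotropic trap. Inversion therefore occurs whenever $\xi$ is below an explicit threshold that does not depend on the collision rate. The first term coincides with the first-order collisionless prediction of Eqs. (3).

We now determine how much inversion a given collision rate guarantees. Consider a classical gas in three dimensions with a constant cross section $\sigma$:

$$
I[f]=N\sigma\int d^3v_*\,|\mathbf w|\,\big(\overline{ff_*}-ff_*\big),\qquad \mathbf w=\mathbf v-\mathbf v_* .\tag{15}
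$$

The bar here denotes the average over the direction of $\mathbf w$ at fixed $|\mathbf w|$ and $\mathbf v+\mathbf v_*$. In the state $f_\beta$ the relative velocity has the centered Gaussian distribution $P_\beta(\mathbf w)$ with variances $2T/\beta_i^2$. Define

$$
\begin{aligned}
\mathcal D[P]&=\int d^3w\,|\mathbf w|\,(P-\bar P)\ln(P/\bar P),\\
m_t(c)&=\inf_P\big\{H[P|P_\beta]+c\,\mathcal D[P]\big\},\\
M(t)&=\inf_n\Big\{H[n|n_\beta]+\int d^3r\;n\,m_t(N\sigma tn/4)\Big\},
\end{aligned}\tag{16}
$$

where the infima run over probability densities. None of these quantities involves the solution of Eq. (1). We prove in Appendix C that

$$
\mathcal E_\infty\ge\mathcal B(\sigma)+\xi C,\qquad \mathcal B(\sigma)=4T\int_0^\infty M(t)\,\frac{dt}{t^3}.\tag{17}
$$

The dissipative and mean field contributions to the bound simply add. The minimizations can be avoided, at some loss, by using the quadratures

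$$
M(t)\ge\int d^3r\,\frac{n_\beta\,m_*}{1+2m_*},\qquad m_t(c)\ge-\ln\int d^3w\,\Big(\overline{P_\beta^{1/q}}\Big)^{q},\tag{18}
$$

with $m_*=m_t(N\sigma tn_\beta/4)$ and $q=1+c|\mathbf w|$.

The function $\mathcal B(\sigma)$ is nondecreasing, and it is positive for $\sigma>0$ in any anisotropic trap. For weak collisions and $\xi=0$,

$$
\mathcal B(\sigma)=\sum_i\omega_i^2\int_0^\infty dt\int d^3r\,d^3v\;v_i^2\,I[f_\beta]+o(\sigma).\tag{19}
$$

The leading term is the value of $\mathcal E_\infty$ given by first-order perturbation theory, the method of Refs. [9,10]. Thus the bound is exact to this order at any anisotropy. In the opposite limit,

$$
\lim_{\sigma\to\infty}\mathcal B(\sigma)=T\sum_i\omega_i^2\ln\frac{3\omega_i^2}{\Omega^2}.\tag{20}
$$

We can compare Eq. (20) with ideal hydrodynamics [3] at $\xi=0$. For a nearly spherical trap, write $\omega_i^2=\omega^2(1+\epsilon_i)$ with $\sum_i\epsilon_i=0$. The bound is then $\frac12\omega^2\sum_i\epsilon_i^2$. The hydrodynamic deformation evolves as $\cos(\sqrt2\arctan\omega t)$, which replaces the coefficient $1/2$ by $-\cos(\pi/\sqrt2)\simeq0.606$. For a very long cigar the bound is $2\omega_\perp^2\ln(3/2)$, while hydrodynamics gives $\omega_\perp^2$. In these two cases the bound accounts for 83% and 81% of the hydrodynamic value of $\mathcal E_\infty$.

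We close with the range of validity. Equations (9)–(13) apply to Bose gases above the critical temperature and to normal Fermi gases, including Bose enhancement and Pauli blocking in $I$. Equations (14) and (17) use classical statistics. The results are lower bounds and do not replace Eqs. (3) as a fitting formula. In particular, for $\xi=0$ and $\lambda\to0$, Eq. (20) yields only $A_\infty\gtrsim2.7$, whereas the hydrodynamic aspect ratio diverges. We have not determined the sign of $\mathcal E_\infty$ for a strong mean field in a nearly spherical three-dimensional trap, or for attractive interactions.

## Appendix A: Sum rule

Let $Q_i=\langle r_i^2\rangle=\omega_i^{-2}+t^2V_i$. Collisions conserve $r_i^2$, $r_iv_i$ and $v^2$, and an integration by parts gives $-\langle r_i\partial_i(2Gn)\rangle=W$. For $t>0$ we therefore have

$$
\dot Q_i=2\langle r_iv_i\rangle,\qquad \tfrac12\ddot Q_i=\langle v_i^2\rangle+W,\qquad \tfrac12\langle v^2\rangle+W=\tfrac d2(1-\xi)+\xi .\tag{A1}
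$$

In the trap the second equation has the extra term $-\omega_i^2Q_i$, which yields the virial relation used in the text. As $t\to0$ we find $V_i\to1$ and $t^2\dot V_i=\dot Q_i-2tV_i\to0$. Since $\eta=\sum_i\omega_i^2(V_i-1)$, both $\eta$ and $t^2\dot\eta$ vanish at $t=0$.

By Eq. (A1), $\langle(r_i-tv_i)^2\rangle=Q_i-t\dot Q_i+\frac12t^2\ddot Q_i-t^2W$. Consequently

$$
Y\equiv\sum_i\omega_i^2\langle(r_i-tv_i)^2\rangle=d+\frac{t^2}2\frac{d}{dt}(t^2\dot\eta)-\Omega^2t^2W .\tag{A2}
$$

We now compute $Y$ a second way. Equations (2) and (7) give $T\varphi'(f_\beta)=\mu-\varepsilon-U_\beta$, where $U_\beta=2G\Pi n_\beta$ and

$$
\varepsilon=\frac12\sum_i\Big[(\beta_iv_i-\dot\beta_ir_i)^2+\frac{\omega_i^2r_i^2}{\beta_i^2}\Big]=\frac12\sum_i\big[v_i^2+\omega_i^2(r_i-tv_i)^2\big].
$$

The change of variables in Eq. (7) has unit Jacobian, so

$$
s[f_\beta]=s[f_0],\qquad \int\varepsilon f_\beta=\tfrac d2(1-\xi)+\tfrac d2,\qquad G\Pi\int n_\beta^2=\xi .
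$$

Inserting these relations and energy conservation into Eq. (8), we obtain

$$
T(H+\Delta s)=\int(\varepsilon+U_\beta)(f-f_\beta)=\frac{Y-d}2-W-\xi+2G\Pi\int nn_\beta .\tag{A3}
$$

We eliminate $Y$ between Eqs. (A2) and (A3), use $1+\Omega^2t^2/2=\Pi/\chi$, and complete the square in $n$:

$$
\frac{t^2}4\frac d{dt}(t^2\dot\eta)=T(H+\Delta s)+\frac\Pi\chi W-2G\Pi\int nn_\beta+\xi=F+\xi(1-\chi).\tag{A4}
$$

Two integrations from $t=0$ give Eq. (9). Their order can be exchanged because $F\ge0$ and $1-\chi=O(t^4)$ at small $t$.

It remains to find $\bar V$. With $R=\langle r^2\rangle$, Eq. (A1) gives $\frac12\ddot R=d+(d-2)(W-\xi)$. Hence $\bar V=1$ if $G=0$ or $d=2$.

For $d=3$ we have $\dot R\ge0$ and $R\ge(3-\xi)t^2$. The quantity $K=(3-\xi)R-\dot R^2/4$ obeys $\dot K=-W\dot R\le0$. The Schwarz inequality $\dot R^2/4\le R\langle v^2\rangle$ gives $K\ge2WR$. Thus $W\le K(0)/2R=O(t^{-2})$, and $\bar V\to1-\xi/3$.

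Finally, $1-\chi=O(t)$ at large $t$. We may therefore let $t\to\infty$ in Eq. (9), by dominated convergence for the term in $\chi$ and by monotone convergence for the term in $F$. Since $\mathcal E=\eta+\Omega^2(1-\bar V)$, Eq. (12) follows.

## Appendix B: Mean field

To prove Eq. (13), choose the unit of time so that $\omega_1^2+\omega_2^2=2$ and $\omega_3=\lambda\le1$. From $\beta_1\beta_2\le1+t^2$ we get

$$
\chi\le\frac{\beta_3}{1+a},\qquad a=\frac{\lambda^2t^2}{2(1+t^2)} .
$$

Also $\beta_3-1=\lambda^2t^2/(1+\beta_3)\ge a$, so $\chi-1\le\beta_3-1-a$. For a lower cutoff $\delta\to0$,

$$
\int_\delta^\infty\frac{\beta_3-1}{t^3}\,dt=\frac{\lambda^2}{4}+\frac{\lambda^2}2\ln\frac2{\lambda\delta}+o(1),\qquad
\int_\delta^\infty\frac a{t^3}\,dt=\frac{\lambda^2}2\ln\frac1\delta+o(1).
$$

Hence $C\ge(2+\lambda^2)/3-\lambda^2[1+2\ln(2/\lambda)]$, which is Eq. (13).

To prove Eq. (14), put $\delta n=n-n_\beta$ and $z=1/\chi-1$. Expanding the square in Eq. (10) and dropping nonnegative terms gives

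$$
F+\xi(1-\chi)\ge\xi z+TH+z\int U_\beta\,\delta n .
$$

We have $0\le U_\beta\le U_0\equiv2Gn_0(0)$ and $\int\delta n=0$, so $|\int U_\beta\,\delta n|\le\frac12U_0\|\delta n\|_1$. Pinsker's inequality [16] states that $H[f|f_\beta]\ge\frac12\|f-f_\beta\|_1^2$, and this is at least $\frac12\|\delta n\|_1^2$. Minimizing over $\|\delta n\|_1$, we find

$$
F+\xi(1-\chi)\ge\xi z-\frac{U_0^2z^2}{8T}.\tag{B1}
$$

By Eq. (2), $T\ln n_0+2Gn_0+U_{\rm h}$ is constant, so $\ln n_0$ is a concave decreasing function of $U_{\rm h}$. Therefore $n_0(\mathbf r/\sqrt2)^2\ge n_0(0)\,n_0(\mathbf r)$. Integration over $\mathbf r$ gives $U_0\le2^{5/2}\xi$.

An integration by parts using $\dot\Pi/\Pi=\sum_i\omega_i^2t/\beta_i^2$ gives

$$
4\int_0^\infty z\,\frac{dt}{t^3}=2\int_0^\infty\Big[\frac{\Omega^2}{t\Pi}-\frac{2(1-1/\Pi)}{t^3}\Big]dt=2\sum_i\omega_i^2\nu_i-\Omega^2 .
$$

Substituting Eq. (B1) into Eq. (12), with $T=1-\xi$, now yields Eq. (14). The normalization of the $\nu_i$ follows from $\sum_i\nu_i=\int_0^\infty\dot\Pi\,dt/\Pi^2=1$.

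For the comparison with Eqs. (3), set $\theta_i=b_i^{-2}$, multiply the first equation by $2\dot b_i/\omega_i^2$ and integrate. To first order in $\xi$ the result is $V_i(\infty)=1-\xi+2\xi\nu_i$.

## Appendix C: Collisions

Since $\Delta s=\int_0^tD\,du$, exchanging the order of integration in Eq. (12) gives

$$
\mathcal E_\infty\ge4T\int_0^\infty\Big(H[f|f_\beta]+\frac t2D[f]\Big)\frac{dt}{t^3}+\xi C .\tag{C1}
$$

We show that the bracket is at least $M(t)$ for any $f$. Write $f=np$ and $f_\beta=n_\beta p_\beta$, where $p$ and $p_\beta$ are the normalized velocity distributions at $\mathbf r$. Let $P$ be the distribution of $\mathbf v-\mathbf v_*$ for two independent velocities drawn from $p$.

The entropy power inequality [16] implies that $(\mathbf v-\mathbf v_*)/\sqrt2$ has at least the differential entropy of $\mathbf v$. It has the same covariance as $\mathbf v$ and zero mean. As $p_\beta$ is Gaussian, it follows that $H[p|p_\beta]\ge H[P|P_\beta]$. The chain rule for relative entropy then gives

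$$
H[f|f_\beta]\ge H[n|n_\beta]+\int d^3r\;n\,H[P|P_\beta].\tag{C2}
$$

Symmetrizing $D=-\int I[f]\ln f$ in the usual way, we have

$$
D[f]=\frac{N\sigma}2\int d^3r\,d^3v\,d^3v_*\,|\mathbf w|\,\big(ff_*-\overline{ff_*}\big)\ln\frac{ff_*}{\overline{ff_*}}\ \ge\ \frac{N\sigma}2\int d^3r\;n^2\,\mathcal D[P].\tag{C3}
$$

The inequality results from integrating over the center-of-mass velocity, because $(x-x')\ln(x/x')$ is jointly convex and homogeneous of degree one. It is an equality for $f_\beta$, whose center-of-mass and relative velocities are independent. Equations (C1)–(C3) prove Eq. (17).

We turn to Eq. (18). As an infimum of nondecreasing affine functions, $m_t(c)$ is concave and nondecreasing, with $m_t(0)=0$. Thus $m_t(xc)\ge\min(1,x)\,m_t(c)$. With $x=n/n_\beta$, the functional defining $M$ is at least

$$
\int d^3r\;n_\beta\big[x\ln x-x+1+x\min(1,x)\,m_*\big].
$$

For $x\ge1$ the bracket is at least $m_*$. For $x\le1$ it is at least $\frac12(1-x)^2+x^2m_*\ge m_*/(1+2m_*)$. This proves the first inequality.

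For the second, the angular average of $\bar P\ln(\bar P/P)$ is nonnegative, so $\mathcal D\ge\int|\mathbf w|P\ln(P/\bar P)$. Put $P=\bar P\psi$, so that $\bar\psi=1$, and $Z=\big(\overline{P_\beta^{1/q}}\big)^q$. Applying Jensen's inequality first to the angles and then to $|\mathbf w|$,

$$
H[P|P_\beta]+c\,\mathcal D[P]\ge\int\bar P\Big[\ln\bar P+q\,\overline{\psi\ln\big(\psi/P_\beta^{1/q}\big)}\Big]\ge\int\bar P\ln\frac{\bar P}Z\ge-\ln\int Z .
$$

If $P_\beta$ is anisotropic and $c>0$, then $Z<\bar P_\beta$ for $\mathbf w\neq0$. Hence $m_t(c)>0$ and $\mathcal B>0$.

For the weak collision limit, the trial functions $P_\beta$ and $n_\beta$ give $m_t(c)\le c\,\mathcal D[P_\beta]$ and $M\le tD[f_\beta]/2$. Take densities $P_c$ that come within $c^2$ of the infimum $m_t(c)$. They have $H[P_c|P_\beta]=O(c)$, so by Pinsker's inequality $P_c\to P_\beta$ and $\bar P_c\to\bar P_\beta$ in $L^1$. Fatou's lemma, applied along subsequences that converge almost everywhere, gives $m_t(c)/c\to\mathcal D[P_\beta]$.

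The first inequality of Eq. (18) then shows that $M=tD[f_\beta]/2+o(\sigma)$ at each $t$. The function $D[f_\beta]/t^2$ is $O(t^2)$ at small times and $O(t^{-6})$ at large times. Dominated convergence therefore gives

$$
\mathcal B=2T\int_0^\infty D[f_\beta]\,\frac{dt}{t^2}+o(\sigma).
$$

Up to collision invariants, $T\ln f_\beta=-\frac12t^2\sum_i\omega_i^2v_i^2$. Inserting this into $D=-\int I\ln f$ yields Eq. (19).

For the strong collision limit, $Z$ decreases to $\exp\overline{\ln P_\beta}$ as $c\to\infty$. The lower bound on $m_t$ thus tends to

$$
m_t(\infty)=\tfrac32\ln\big(1+\Omega^2t^2/3\big)-\ln\Pi .
$$

The isotropic Gaussian $P$ of variance $2T/(1+\Omega^2t^2/3)$ has $\mathcal D=0$ and attains this value. Hence $m_t(c)$ increases to $m_t(\infty)$, and $M\le m_t(\infty)$.

For the reverse inequality, fix $0<\alpha<1$ and let $m_\alpha=m_t(\alpha N\sigma tn_\beta/4)$. Monotonicity gives $n\,m_t(N\sigma tn/4)\ge(n-\alpha n_\beta)\,m_\alpha$, and Jensen's inequality then gives

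$$
M\ge-\ln\int d^3r\;n_\beta\,e^{-m_\alpha}-\alpha\,m_t(\infty).
$$

Letting $\sigma\to\infty$ and then $\alpha\to0$ shows that $M\to m_t(\infty)$. Equation (20) follows by dominated convergence from the formula

$$
\int_0^\infty\sum_jc_j\ln(1+a_jt^2)\,\frac{dt}{t^3}=-\frac12\sum_jc_ja_j\ln a_j,
$$

valid for $a_j>0$ and $\sum_jc_ja_j=0$.
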